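\documentclass[pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Exact decoherence dynamics of the quantum asymmetric exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the time evolution of coherences in the quantum asymmetric simple exclusion process (ASEP), an interacting Lindbladian that is integrable by operator-space fragmentation. For the infinite chain prepared in a product state of filling $\nu$, with arbitrary hopping rates $J_1,J_2$ and Ising coupling, we prove that: $(i)$ the transverse magnetization is given at all times by a Fredholm determinant with an explicit Bessel kernel; $(ii)$ for $J_1\neq J_2$ it decays at the rate $(J_1+J_2)/2+|J_1-J_2|\min(\nu,1-\nu)$, which exceeds the finite-size spectral gap of its fragment and is singular at half filling. We obtain the late-time amplitudes in closed form. The same determinant yields the transverse autocorrelation function in the steady states and, up to a finite-dimensional factor, the transverse spin-spin correlator.
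\end{abstract}

\maketitle

\section{Introduction}

Few many-body Lindblad equations~\cite{GKSL} can be solved exactly. Beyond quadratic models~\cite{Prosen}, a number of interacting examples are known to be Yang-Baxter integrable~\cite{MEP,ZE,dLPP}. Integrability gives access to the spectrum, but the evolution of an observable at finite density also requires overlaps and a sum over exponentially many eigenstates. Exact dynamical results have therefore relied mostly on closed equations of motion for few-body correlators, as in the chain with dephasing noise~\cite{MEP,IFS}.

The quantum ASEP~\cite{JKB} illustrates the difficulty. Essler and Piroli~\cite{EP} showed that its operator space breaks into exponentially many invariant fragments, each governed by XXZ chains. They reduced the transverse correlator to a Loschmidt-type amplitude of an open chain and evaluated it for equal hopping rates, $J_1=J_2$, where it is a pure exponential. They left the case $J_1\neq J_2$ open. Robertson and Essler~\cite{RE} then solved the dynamics of a related model with pair creation and annihilation, on a free-fermion line that does not contain the ASEP. More recently, density transport has been studied in the presence of coherent XXZ hopping~\cite{Liu}. On the classical side, multiple integrals are known for the ASEP on a half-line with a reflecting wall~\cite{TW}, including survival amplitudes of the type needed here~\cite{BC,GGGMW}. These formulas describe a fixed, finite number of particles. To our knowledge, the coherences of the quantum ASEP at finite density have not been computed.

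Here we compute them in the thermodynamic limit, for all rates and times, and in the presence of the Ising term that Ref.~\cite{EP} showed to preserve integrability. Our main results are the determinant~\eqref{eq:C} and its asymptotics~\eqref{eq:late}--\eqref{eq:half2}. We avoid the sum over eigenstates altogether. Because product measures are stationary in the bulk, an integrable discretization of the evolution collapses to a triangular six-vertex partition function. We evaluate it by the interpolation method that Kuperberg~\cite{Kuperberg}, Behrend, Fischer and Koutschan~\cite{BFK}, and Garbali, de Gier, Mead and Wheeler~\cite{GGMW} used for triangles with other boundary conditions, and then return to continuous time. Fredholm Pfaffians of a different form describe the current of the half-line ASEP coupled to a reservoir~\cite{BBCW,He}.

The paper is structured as follows. In Sec.~\ref{sec:frag} we reduce the coherences to a half-line amplitude. In Sec.~\ref{sec:dyn} we give the exact solution (Sec.~\ref{sec:exact}) and its late-time behavior (Sec.~\ref{sec:late}). Sec.~\ref{sec:multi} treats multi-spin correlators, and Sec.~\ref{sec:concl} contains our conclusions. The proofs are given in two appendices.

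\section{Fragmentation and the half-line amplitude}
\label{sec:frag}

We study a spin-$1/2$ chain evolving according to
\be
\dot\rho=\mathcal L\rho=-i[H,\rho]+\sum_j\sum_{a=1}^2J_a\Big(L_j^{(a)}\rho L_j^{(a)\dagger}-\tfrac12\big\{L_j^{(a)\dagger}L_j^{(a)},\rho\big\}\Big),
\ee
where $L_j^{(1)}=\sigma_j^+\sigma_{j+1}^-$, $L_j^{(2)}=\sigma_j^-\sigma_{j+1}^+$ and $H=\sum_j(J'\sigma_j^z\sigma_{j+1}^z+h\sigma_j^z)$. Reflecting the chain if necessary, we take $J_1\geq J_2\geq0$ and write
\be
p=J_1,\qquad q=J_2,\qquad v=p-q,\qquad s=\frac{p+q}{2},\qquad \eta_j=\frac{1+\sigma_j^z}{2}.
\ee
We call an up spin a particle. On diagonal operators $f(\eta)$ the Heisenberg generator $\mathcal L^\dagger$ acts as $\sum_jM_j$, with
\be
M_jf=\big[p(1-\eta_j)\eta_{j+1}+q\eta_j(1-\eta_{j+1})\big]\big[f(\eta^{j,j+1})-f(\eta)\big],
\ee
where $\eta^{j,j+1}$ has the two occupations exchanged. This is the classical ASEP with left and right hopping rates $p$ and $q$.

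An operator $\sigma_0^+$ is an immobile defect~\cite{EP}. Since $(\sigma_0^+)^2=0$, the jump terms on the two adjacent bonds vanish. Collecting the anticommutators and the commutator with $H$, we find for $f$ independent of $\eta_0$
\be
\mathcal L^\dagger(\sigma_0^+f)=\sigma_0^+\Big[\sum_{j\neq-1,0}M_j+2ih-q-\kappa\eta_1-\bar\kappa(1-\eta_{-1})\Big]f,
\qquad \kappa=\frac v2-4iJ'.
\label{eq:defect}
\ee
Note that $\bar\kappa=v-\kappa$. The two sides of the defect decouple. Particles drift towards it from the right, and holes from the left.

Let $\mathcal M=\sum_{j\geq1}M_j$ generate the ASEP on the half-line $j\geq1$ with a reflecting wall. Let $\EE_\nu$ denote the expectation when the initial occupations are independent with mean $\nu$. For any $\kappa\in\mathbb C$ we define
\be
Z(\nu,\kappa;t)=\EE_\nu\exp\Big[-\kappa\int_0^t\eta_1(r)\,dr\Big].
\label{eq:Z}
\ee
By the Feynman-Kac formula, $Z$ is the average of $e^{t(\mathcal M-\kappa\eta_1)}1$ over the initial configuration. Up to a constant exponential factor, it is the amplitude left open in Ref.~\cite{EP}, for a semi-infinite segment and a product state.

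If the initial state is a product with $\langle\eta_j\rangle=\nu$ for all $j\neq0$, Eq.~\eqref{eq:defect} gives
\be
\langle\sigma_0^+\rangle_t=C(t)\langle\sigma_0^+\rangle_0,\qquad
C(t)=e^{(2ih-q)t}\,Z(\nu,\kappa;t)\,Z(1-\nu,\bar\kappa;t).
\label{eq:CZ}
\ee
This covers every uniformly tilted ferromagnet. For different fillings on the two sides, one uses the appropriate filling in each factor. The same function describes the steady states $\rho_\nu=\bigotimes_j[\nu\eta_j+(1-\nu)(1-\eta_j)]$, for which
\be
\operatorname{tr}\big[\sigma_j^+e^{\mathcal Lt}(\sigma_0^-\rho_\nu)\big]=\delta_{j,0}\,\nu\,C(t).
\ee

The infinite-volume limit is controlled by the usual graphical construction~\cite{Liggett}. Each bond carries a Poisson clock of rate $2s$. When it rings, a left jump is attempted with probability $p/2s$, and a right jump otherwise. Deleting the bond $(N,N+1)$ affects $\eta_1$ before time $t$ only if the bonds $N,N-1,\dots,1$ ring in this order, and
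\be
\operatorname{Prob}(\text{bonds }N,\dots,1\text{ ring in this order before }t)\leq\frac{(2st)^N}{N!}.
\label{eq:cone}
\ee
Hence $Z$ is a locally uniform limit of finite-chain amplitudes. It is entire in $\kappa$ and continuous in $\nu,p,q$. On a ring of $L>2N$ sites, the error in Eq.~\eqref{eq:CZ} is at most $8(2st)^N/N!$.

\section{The dissipative dynamics}
\label{sec:dyn}

\subsection{The exact solution}
\label{sec:exact}

We introduce the parameters
\be
w=\nu(1-\nu)\kappa(v-\kappa),\qquad \delta=(2\nu-1)\Big(\kappa-\frac v2\Big),
\label{eq:wdelta}
\ee
and two antisymmetric kernels $E$ and $G$, given for $r\geq0$ and $d>0$ by
\be
E(r,r+d)=e^{\delta d},\qquad
G(r,r+d)=e^{-sd}\bigg[1+\sqrt{pq}\,d\int_0^re^{-2su}\,\frac{I_1\big(2\sqrt{pq\,u(u+d)}\big)}{\sqrt{u(u+d)}}\,du\bigg].
\label{eq:kernels}
\ee
Here $I_n$ denotes the modified Bessel function. In Appendix~\ref{app:exact} we prove that, for all $p\geq q\geq0$, $\nu\in[0,1]$, $\kappa\in\mathbb C$ and $t\geq0$,
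\be
Z(\nu,\kappa;t)=e^{-\nu\kappa t}F(t),\qquad
F(t)=\sum_{n=0}^\infty(-w)^n\!\!\int\limits_{0<r_1<\dots<r_{2n}<t}\!\!d^{2n}r\;
e^{\delta\sum_{k=1}^n(r_{2k}-r_{2k-1})}\,\Pf\big[G(r_i,r_j)\big]_{i,j=1}^{2n}.
\label{eq:main}
\ee
The $n$-th term is bounded by $e^{|\delta|t}[|w|t^2(1+pqt^2)/2]^n/n!$, so the series converges at all times. Its square is a Fredholm determinant, $F(t)^2=\det(1+wEG)$, where $E$ and $G$ act as integral operators on $L^2(0,t)$.

Both $w$ and $\delta$ are invariant under $(\nu,\kappa)\to(1-\nu,v-\kappa)$, so the two half-lines in Eq.~\eqref{eq:CZ} contribute the same $F$. In terms of the magnetization $\mu=2\nu-1$, we arrive at
\be
C(t)=e^{-st+2i(h+2J'\mu)t}\,\det(1+wEG)_{L^2(0,t)},\qquad
w=\frac{1-\mu^2}{16}\big(v^2+64J'^2\big),\quad \delta=-4iJ'\mu.
\label{eq:C}
\ee
The prefactor consists of the damping set by the spectral gap and the mean-field precession. The determinant contains all further effects of the interactions.

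Some limits can be checked independently. For $J_1=J_2$ and $J'=0$ we have $w=0$, and recover the pure exponential decay found in Ref.~\cite{EP}. For $q=0$ the Pfaffian factorizes and the series is geometric in Laplace space, with sum
\be
Z=\frac{\nu(p-\kappa)e^{-\kappa t}-(1-\nu)\kappa e^{-p\nu t}}{p\nu-\kappa}.
\ee
This also follows from the arrival time of the first particle at the wall. Finally, Eq.~\eqref{eq:main} gives
\be
F=1-\frac w2t^2+\frac{w(s-\delta)}{6}t^3+\frac{w^2-w(s-\delta)^2-wpq}{24}t^4+O(t^5),
\ee
in agreement with the direct expansion of $e^{t(\mathcal M-\kappa\eta_1)}1$.

\subsection{Late-time behavior}
\label{sec:late}

We now assume $p>q$ and $0<\nu<1$, and set
\be
\tau=\frac qp,\qquad b=\frac{\kappa}{v-\kappa},\qquad \xi=\frac{1-\nu}{\nu}\,b,\qquad (x;\tau)_\infty=\prod_{k\geq0}(1-x\tau^k).
\ee
Throughout, $\gamma$ denotes a positive constant that may depend on the parameters. The following results are proved in Appendix~\ref{app:late}. Away from half filling, with $\pm$ the sign of $\mu$,
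\be
C(t)=\frac{e^{-\Gamma t+2i(h\pm2J')t}}{(\xi^{\pm1};\tau)_\infty^2}\big[1+O(e^{-\gamma t})\big],\qquad
\Gamma=\frac{J_1+J_2}{2}+|J_1-J_2|\min(\nu,1-\nu).
\label{eq:late}
\ee
At half filling $\Gamma=p$, and
\begin{align}
C(t)&=4e^{(2ih-p)t}\bigg[\re\frac{e^{2iJ't}}{(\xi;\tau)_\infty}+O(e^{-\gamma t})\bigg]^2, && J'\neq0,
\label{eq:half1}\\
C(t)&=\frac{e^{(2ih-p)t}}{(\tau;\tau)^2_\infty}\bigg[\frac{vt}{4}+1-2\sum_{k\geq1}\frac{\tau^k}{1-\tau^k}+O(e^{-\gamma t})\bigg]^2, && J'=0.
\label{eq:half2}
\end{align}

The decay rate has a cusp at $\nu=1/2$, where the late-time precession frequency jumps by $8J'$. At this point $F$ is real. For $J'\neq0$ it changes sign infinitely often, so the transverse magnetization repeatedly vanishes and revives.

On any finite ring, the slowest eigenvalue of the one-defect fragment has real part $-s$~\cite{EP}. Since $\Gamma>s$, the limits $t\to\infty$ and $L\to\infty$ do not commute. The slowest modes are the two fully polarized backgrounds, whose weight $\nu^{L-1}+(1-\nu)^{L-1}$ is exponentially small. Mismatches between gaps and relaxation times are known in other open systems~\cite{MS,Haga}. Here the true rate is available in closed form.

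The dependence of $\Gamma$ on $\nu$ comes from fluctuations of the initial occupations. To see this, fix a configuration $\eta$ of the half-line with infinitely many particles. Let $g_k$ be the number of holes that have exactly $k$ particles between them and the wall. If $\sum_kg_k\tau^k<\infty$ and $\re\kappa<v$, we show that
\be
\lim_{t\to\infty}e^{\kappa t}\,\EE_\eta\exp\Big[-\kappa\int_0^t\eta_1(r)\,dr\Big]=\Psi(\eta),\qquad \Psi(\eta)=\prod_{k\geq0}(1+b\tau^k)^{g_k}.
\label{eq:Psi}
\ee
For $\re\kappa=v/2$ this limit is nonzero. A spin embedded in any periodic, non-constant pattern of up and down spins therefore loses coherence at the rate $q+v=\max(J_1,J_2)$, whatever the filling.

\section{Multi-spin correlations}
\label{sec:multi}

Consider any local operator whose leftmost and rightmost factors are $\sigma^\pm$. By Eq.~\eqref{eq:defect} and its complex conjugate, the evolution factorizes into two half-lines and the finite interval between these factors. In a product state the half-lines are given by Eq.~\eqref{eq:main}, and the interval requires only the exponential of a finite matrix.

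We work this out for $S^{+-}_{0,\ell}(t)=\langle\sigma_0^+\sigma_\ell^-\rangle_t$ in a product state of filling $\nu$. The constant terms add up to $-2q$. The outer half-lines give $Z(1-\nu,\bar\kappa;t)Z(\nu,\bar\kappa;t)=e^{-\bar\kappa t}|F|^2$, and the interval gives $e^{-\kappa t}W_{\ell-1}$, where
\be
W_n(t)=\EE_\nu\exp\Big[\kappa\int_0^t\big(\eta_n(r)-\eta_1(r)\big)dr\Big]
\ee
refers to the ASEP on a closed segment of $n$ sites. For $\ell=1$ the bond between the defects contributes $-s$, which corresponds to $W_0=1$. Altogether,
\be
S^{+-}_{0,\ell}(t)=S^{+-}_{0,\ell}(0)\,e^{-2st}\,\big|\det(1+wEG)\big|\,W_{\ell-1}(t).
\label{eq:two}
\ee
As $W_0=W_1=1$, the correlators at distances $1$ and $2$ are completely explicit.

For $p>q$ and $n\geq1$ we have $W_n\to\nu^n+(1-\nu)^n$ exponentially fast. Indeed, the two polarized configurations contribute exactly this amount. Every other contribution is bounded in modulus by its value at $J'=0$, where the generator is $\sum_j[M_j+\frac v2(\eta_{j+1}-\eta_j)]$. Each term annihilates equal occupations, and has diagonal entries $-s$ and off-diagonal entries $p,q$ on unequal ones. For $q>0$ a diagonal similarity transformation~\cite{EP} makes both off-diagonal entries equal to $\sqrt{pq}<s$. The generator is then negative definite on the unpolarized sectors. For $q=0$ it is triangular there, with negative diagonal.

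At every fixed distance the correlator thus decays at the rate $\Gamma+s$, with an amplitude that follows from Eqs.~\eqref{eq:late}--\eqref{eq:half2}. In the opposite order of limits, Eq.~\eqref{eq:cone} gives $S^{+-}_{0,\ell}(t)/S^{+-}_{0,\ell}(0)\to|C(t)|^2$ as $\ell\to\infty$, which decays at the larger rate $2\Gamma$.

\section{Conclusions}
\label{sec:concl}

We have used operator-space fragmentation to obtain the exact dynamics of coherences in the quantum ASEP, at finite density and in the thermodynamic limit. The answer is a Fredholm determinant, whose decay rate differs from the finite-size gap and is singular at half filling. Several questions remain. We have no closed form for the finite-segment factor $W_n$ at general $n$, which controls the crossover between the rates $\Gamma+s$ and $2\Gamma$. Eq.~\eqref{eq:C} also holds for $J_1=J_2$ and $J'\neq0$, but we have not derived its asymptotics in that case. Finally, it would be interesting to know whether the higher-spin models of Ref.~\cite{EP} have asymmetric versions with a similar solution.

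\appendix

\section{Derivation of the exact solution}
\label{app:exact}

We first record a bound on $G$. From $I_1(2\sqrt x)/\sqrt x\leq e^{2\sqrt x}$ and $2\sqrt{pq\,u(u+d)}\leq s(2u+d)$ we get
\be
0<G(r,r+d)\leq1+pq\,rd.
\label{eq:Gbound}
\ee
A Pfaffian of order $2n$ has $(2n-1)!!$ terms, which gives the bound quoted below Eq.~\eqref{eq:main}. Both sides of Eq.~\eqref{eq:main} are therefore entire in $\kappa$ and continuous in $\nu,p,q$. It suffices to prove it at fixed $t>0$ for $p>q$, $0<\nu<1$, $\nu\neq1/2$, and small $\kappa>0$.

\subsection{Reduction to a triangle}

We let the transposed generators $M_j^T$ act on column vectors of weights, and set $\langle\phi|=\bigotimes_j(1,1)$. With
\be
\alpha=v\Big(\nu-\frac12\Big),\qquad \beta=\kappa-\frac v2,\qquad Q(z,z')=(z+s)(z'+s)-pq,
\ee
we define, in the local basis $\eta=0,1$,
\be
R_j(z,z')=1+\frac{z'-z}{Q(-z,z')}M_j^T,\qquad
K(z)=\begin{pmatrix}1&0\\0&k(z)\end{pmatrix},\qquad
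\pi(z)=\frac1{z+\alpha}\begin{pmatrix}(1-\nu)(z-v/2)\\ \nu(z+v/2)\end{pmatrix},
\ee
where $k(z)=(z-v/2)(z-\beta)/[(z+v/2)(z+\beta)]$. Each site carries a label. The gate $R_j(z,z')$ acts on sites $j,j+1$ with labels $z,z'$ and exchanges these labels. The gate $K(z)$ acts on site $1$ with label $z$ and changes it to $-z$.

In the variable $x=(z-v/2)/(z+v/2)$, the gates read $R=1+\frac{x-x'}{px-qx'}M^T$ and $k=x(1+bx)/(x+b)$. These are the stochastic six-vertex matrix and a diagonal solution of the reflection equation~\cite{Sklyanin}. They satisfy $R(z',z)R(z,z')=K(-z)K(z)=1$, the Yang-Baxter equation, and
\be
R_1(-z',-z)K(z')R_1(-z,z')K(z)=K(z)R_1(-z',z)K(z')R_1(z,z').
\ee
Because $M$ has rank one, the last relation reduces to the elementary identity
\be
(1-kk')\frac{p-qxx'}{1-xx'}+(k'-k)\frac{px-qx'}{x-x'}=(p+qk')(1-k),
\ee
where $k'=k(z')$. Together these are the defining relations of the group of signed permutations. Hence a product of gates depends only on the initial labels and on the signed permutation that it performs. Direct substitution also gives
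\be
\langle\phi|R=\langle\phi|,\qquad (1,1)\,\pi(z)=1,\qquad R(z,z')\,\pi(z)\otimes\pi(z')=\pi(z')\otimes\pi(z).
\label{eq:exchange}
\ee
The last relation is the well-known stationarity of product measures under the stochastic six-vertex model~\cite{Aggarwal}.

We introduce the $m$-site partition function
\be
Z_m(\lambda_1,\dots,\lambda_m)=\langle\phi|U_m\cdots U_1\,\pi(\lambda_1)\otimes\dots\otimes\pi(\lambda_m),\qquad
U_i=R_{m-i}(-\lambda_i,\lambda_m)\cdots R_1(-\lambda_i,\lambda_{i+1})K(\lambda_i).
\ee
Each label reflects once at the wall and then crosses all the later ones. We claim that
\be
Z(\nu,\kappa;t)=\lim_{m\to\infty}Z_m(\lambda,\dots,\lambda),\qquad \lambda=2m/t.
\label{eq:trotter}
\ee
To show this, we use an integrable Trotterization~\cite{VZP} of the half-line. Place $\pi(\lambda)$ on the odd sites and $\pi(-\lambda)$ on the even sites. Apply the layer $K(\lambda)R_2R_4\cdots$ followed by $R_1R_3\cdots$, with all $R_j=R_j(-\lambda,\lambda)$. Repeat this $m$ times and contract with $\langle\phi|$. For large $m$ the $R_j$ are stochastic, $0<k(\lambda)<1$, and
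\be
R_j=1+\frac tmM_j^T+O(m^{-2}),\qquad K=1-\frac tm\kappa\eta_1+O(m^{-2}),\qquad \pi(\pm\lambda)\to\begin{pmatrix}1-\nu\\ \nu\end{pmatrix}.
\ee
On $N$ sites the circuit converges by the Lie-Trotter formula. As in Eq.~\eqref{eq:cone}, cutting it at $N$ sites changes its value by at most $\binom{m+N}{N}[2st/m+O(m^{-2})]^N$, which tends to $(2st)^N/N!$. The value of the infinite circuit thus converges to $Z$.

Next we follow the labels through the circuit. All gates outside the causal past of the last $K$ drop out against $\langle\phi|$. The remaining gates involve only the first $m$ left-moving labels, and labels that started out moving right. A gate on a label of the second kind is not in the causal future of any $K$, so it can be applied first. By Eq.~\eqref{eq:exchange}, these gates merely move the vectors $\pi(-\lambda)$ to the right, where they are summed to one. What is left is exactly $Z_m(\lambda,\dots,\lambda)$. This proves Eq.~\eqref{eq:trotter}.

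\subsection{Evaluation of the triangle}

The functions $Z_m$, with $Z_0=1$, have four properties.

$(a)$ \emph{$Z_m$ is symmetric.} The product $U=U_m\cdots U_1$ reverses the order of the labels and flips all their signs. Exchanging sites $i,i+1$ before it gives the same signed permutation as exchanging sites $m-i,m-i+1$ after it. Therefore $U(\dots\lambda_{i+1},\lambda_i\dots)R_i=R_{m-i}U(\dots\lambda_i,\lambda_{i+1}\dots)$, and Eq.~\eqref{eq:exchange} removes both extra gates.

$(b)$ \emph{For a polynomial $P$ of degree at most $m$,}
\be
Z_m=\frac{(\lambda_1-v/2)\,P(\lambda_1)}{(\lambda_1+\alpha)(\lambda_1+\beta)\prod_{j>1}Q(\lambda_1,\lambda_j)}.
\ee
Indeed, $\lambda_1$ enters only through the $m-1$ bulk gates of $U_1$ and through
\be
K(z)\pi(z)=\frac{z-v/2}{(z+\alpha)(z+\beta)}\begin{pmatrix}(1-\nu)(z+\beta)\\ \nu(z-\beta)\end{pmatrix}.
\ee

$(c)$ \emph{At $\lambda_1=0$ and at $\lambda_1=\infty$, $Z_m=Z_{m-1}(\lambda_2,\dots,\lambda_m)$.} In both cases $K(\lambda_1)=1$ and $\pi(\lambda_1)=\pi(-\lambda_1)$. By Eq.~\eqref{eq:exchange}, $U_1$ carries this vector to site $m$, where it is summed to one.

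$(d)$ \emph{At $\lambda_1=-\lambda_2$, $Z_m=Z_{m-2}(\lambda_3,\dots,\lambda_m)$.} Now $R_1(-\lambda_1,\lambda_2)=1$, and the gate $K(\lambda_2)$ commutes with the rest of $U_1$ and cancels $K(\lambda_1)$. The other gates of $U_2U_1$ carry the first two vectors to the right end, again by Eq.~\eqref{eq:exchange}.

These properties determine $Z_m$ recursively. For generic $\lambda_j$ they fix the coefficient of $\lambda_1^m$ in $P$, and its values at the $m$ points $0,-\lambda_2,\dots,-\lambda_m$.

We now set
\be
Z_1(z)=\frac{(z-v/2)(z-\delta)}{(z+\alpha)(z+\beta)},\qquad S(z,z')=\frac{z-z'}{z+z'},\qquad
B(z,z')=-\frac{4wzz'}{(z-\delta)(z'-\delta)}\frac{S(z,z')}{Q(z,z')},
\ee
and write $S_{ij}=S(\lambda_i,\lambda_j)$ and $B_{ij}=B(\lambda_i,\lambda_j)$. We claim that
\be
Z_m=\prod_{i=1}^mZ_1(\lambda_i)\sum_{I}\frac{\Pf B_I}{\Pf S_I}\prod_{i\in I,\,j\notin I}\frac1{S_{ij}},
\label{eq:subset}
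\ee
where $I$ runs over the subsets of $\{1,\dots,m\}$ of even size, and $B_I,S_I$ are principal submatrices. Schur's identity $\Pf S_I=\prod_{i<j\in I}S_{ij}$ and the minor expansion of a Pfaffian~\cite{Stembridge} show that, for even $m$, the sum equals $\Pf(S+B)/\Pf S$. Up to a change of variables, this is the Pfaffian found in Ref.~\cite{GGMW} for a triangle with empty external edges and a non-diagonal boundary.

We verify $(a)$--$(d)$ for the right-hand side of Eq.~\eqref{eq:subset}, using
\be
\tfrac12v\delta=\alpha\beta,\qquad \delta^2+\tfrac14v^2-4w=\alpha^2+\beta^2.
\label{eq:params}
\ee
Symmetry is manifest, and it excludes the apparent simple poles at $\lambda_i=\lambda_j$. The poles at $\lambda_i=-\lambda_j$ cancel between $\Pf B_I$ and $\Pf S_I$, and those at $\lambda_i=\delta$ cancel against $Z_1$. The expression is also bounded as $\lambda_1\to\infty$, so $(b)$ holds. At $\lambda_1=0$ or $\infty$ we have $Z_1(\lambda_1)=1$, $B_{1j}=0$ and $\prod_{i\in I}S_{i1}=1$, which gives $(c)$. For even $m$ and $\lambda_1\to-\lambda_2=z$, both $\Pf(S+B)$ and $\Pf S$ are dominated by the pole of their $(1,2)$ entry. By Eq.~\eqref{eq:params},
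\be
1+\frac{B_{12}}{S_{12}}\to1+\frac{4wz^2}{(\delta^2-z^2)(v^2/4-z^2)}=\frac1{Z_1(z)Z_1(-z)},
\ee
which gives $(d)$. For odd $m$, property $(d)$ follows by adding one variable and sending it to infinity. This proves Eq.~\eqref{eq:subset}.

\subsection{The continuum limit}

The double Laplace transforms of the kernels~\eqref{eq:kernels} are
\be
\hat E(z,z')=\frac{S(z,z')}{(z-\delta)(z'-\delta)},\qquad \hat G(z,z')=\frac{S(z,z')}{Q(z,z')}.
\ee
The first is elementary. For the second, let $g(r,r')=e^{-s(r+r')}I_0(2\sqrt{pq\,rr'})$, whose transform is $1/Q$. Eq.~\eqref{eq:kernels} is equivalent to
\be
(\partial_r+\partial_{r'})G=(\partial_r-\partial_{r'})g,\qquad G(0,r')=g(0,r'),\qquad G(r,0)=-g(r,0).
\ee
The derivative on the left is parallel to the diagonal, so the jump of $G$ there does not contribute. After a Laplace transform the boundary terms cancel, leaving $(z+z')\hat G=(z-z')/Q$.

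Fix $c=v+1$, so that $c>|\delta|+1$ for $0<\kappa<v$. By Eq.~\eqref{eq:Gbound} and Plancherel's theorem, $\hat E$ and $\hat G$ are square integrable on $\re z=\re z'=c$, uniformly in such $\kappa$. For a bounded function $\Phi$ on this line we define
\be
\mathcal I_n[\Phi]=\frac1{(2n)!}\int_{\re z_k=c}\ \prod_{k=1}^{2n}\frac{\Phi(z_k)\,dz_k}{2\pi i}\;\Pf\big[\hat G(z_k,z_l)\big]\Pf\big[\hat E(z_k,z_l)\big].
\ee
The Cauchy-Schwarz inequality and $[(2n-1)!!]^2\leq(2n)!$ give
\be
|\mathcal I_n[\Phi]|\leq\big(\|\Phi\|_\infty^2\|\hat G\|_2\|\hat E\|_2\big)^n.
\label{eq:CS}
\ee

Take $\Phi_m(z)=\prod_j(\lambda_j+z)/(\lambda_j-z)$ with distinct $\lambda_j>c$. The integrand is rational and decays as $z_k^{-2}$ in each variable. Since $Q\neq0$ for $\re z,\re z'\geq c$, its only poles to the right of the contour are the $\lambda_i$. Closing the contours to the right, each pole contributes a factor $2\lambda_i\prod_{j\neq i}S_{ji}^{-1}$, and repeated poles drop out by antisymmetry. Using $\prod_{i\neq j\in I}S_{ji}=(-1)^n(\Pf S_I)^2$ for $|I|=2n$, we find that $w^n\mathcal I_n[\Phi_m]$ is the sum of the terms with $|I|=2n$ in Eq.~\eqref{eq:subset}. Hence
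\be
Z_m=\prod_{i=1}^mZ_1(\lambda_i)\sum_{n\geq0}w^n\,\mathcal I_n[\Phi_m].
\ee
By continuity this also holds when all $\lambda_j=\lambda=2m/t$.

As $m\to\infty$ we have $Z_1(\lambda)^m\to e^{-\nu\kappa t}$ and $\Phi_m(z)\to e^{zt}$, with $|\Phi_m|\leq[(\lambda+c)/(\lambda-c)]^m\leq e^{2ct}$ on the contour for large $m$. For small $\kappa$, and hence small $w$, Eq.~\eqref{eq:CS} allows us to take the limit term by term. The limit is an inverse Laplace transform of a product, and so a convolution:
\be
\mathcal I_n[e^{zt}]=\frac1{(2n)!}\int_{[0,t]^{2n}}d^{2n}r\,\Pf\big[G(r_i,r_j)\big]\Pf\big[E(t-r_i,t-r_j)\big].
\ee
We have $E(t-r,t-r')=-E(r,r')$, and for ordered arguments $\Pf[E(r_i,r_j)]=\prod_ke^{\delta(r_{2k}-r_{2k-1})}$. Together with Eq.~\eqref{eq:trotter}, this proves Eq.~\eqref{eq:main}.

Finally, antisymmetric matrices satisfy $\big[\sum_I(-w)^{|I|/2}\Pf E_I\Pf G_I\big]^2=\det(1+wEG)$, see Ref.~\cite{Rains}. We apply this to discretizations of the two kernels on $(0,t)$. These converge boundedly almost everywhere, and hence in Hilbert-Schmidt norm, so the limit gives $F^2=\det(1+wEG)$.

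\section{Derivation of the late-time behavior}
\label{app:late}

Let $p>q$ and $0<\nu<1$. We denote by $T_t=\int_0^t[1-\eta_1(r)]dr$ the time during which the first site is empty, and set $T=T_\infty$. Then
\be
Y(t)\equiv e^{\kappa t}Z(\nu,\kappa;t)=\EE_\nu e^{\kappa T_t},\qquad\text{and we define}\qquad Y_1(t)=\EE_\nu\big[e^{\kappa T_t}\,\big|\,\eta_1(0)=1\big].
\ee

\subsection{The distribution of $T$}

In the gap variables $g_k$ the ASEP is a zero-range process~\cite{Liggett}. If $g_k>0$, one hole moves to gap $k+1$ at rate $p$ and, for $k\geq1$, to gap $k-1$ at rate $q$. The first site is empty exactly when $g_0>0$. The numbers $\psi_k=1+b\tau^k$ satisfy
\be
p(\psi_{k+1}-\psi_k)+q(\psi_{k-1}-\psi_k)=0\quad(k\geq1),\qquad p(\psi_1-\psi_0)=-\kappa\psi_0.
\ee
Therefore $\Psi=\prod_k\psi_k^{g_k}$ obeys $[\mathcal M+\kappa(1-\eta_1)]\Psi=0$.

Take $0\leq\kappa<v$, and suppose first that there are finitely many holes. Then $e^{\kappa T_t}\Psi(\eta(t))$ is a martingale, and $\Psi$ is bounded with $\Psi\geq1$. It follows that $\EE_\eta e^{\kappa T}\leq\Psi(\eta)$. Let the holes leave each gap in their order of arrival. Each hole then makes infinitely many steps of a biased random walk and escapes to infinity, so $\Psi(\eta(t))\to1$. Dominated convergence gives
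\be
\EE_\eta e^{\kappa T}=\Psi(\eta).
\ee
For infinitely many holes, we fill all sites beyond $N$ and let $N\to\infty$. The graphical construction preserves the sitewise order of configurations, so the identity survives by monotone convergence. If $\sum_kg_k\tau^k<\infty$, both sides are analytic in $\re\kappa<v$. Dominated convergence as $t\to\infty$ then proves Eq.~\eqref{eq:Psi}.

Under $\EE_\nu$ the $g_k$ are independent, with $\operatorname{Prob}(g_k=n)=\nu(1-\nu)^n$. Conditioning on $\eta_1=1$ sets $g_0=0$. Averaging $\Psi$ for real $\kappa$ and continuing analytically, we obtain
\be
Y(\infty)=\frac1{(\xi;\tau)_\infty}\quad(\re\kappa<v\nu),\qquad
Y_1(\infty)=\frac1{(\tau\xi;\tau)_\infty}\quad\Big(\re\kappa<\frac{v\nu}{\nu+\tau(1-\nu)}\Big).
\label{eq:limits}
\ee
The second half-plane is strictly larger than the first.

\subsection{Away from half filling}

We first show that these limits are approached exponentially fast. Let $N_j=\eta_1+\dots+\eta_j$, with $N_0=0$. The one-particle duality relation~\cite{Schutz} reads
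\be
\mathcal M\tau^{N_j}=p\big(\tau^{N_{j+1}}-\tau^{N_j}\big)+q\big(\tau^{N_{j-1}}-\tau^{N_j}\big),\qquad j\geq1.
\ee
Thus $u_j=\EE_\nu\tau^{N_j(t)}-\tau^j$ solves a discrete heat equation with $u_0=0$ and $u_j(0)\leq\theta^j$, where $\theta=1-\nu+\nu\tau\in(\tau,1)$. The maximum principle gives $u_j\leq\theta^je^{-\gamma_0t}$, with $\gamma_0=(1-\theta)(p-q/\theta)>0$. Since $u_1=(1-\tau)\EE_\nu[1-\eta_1(t)]$, we get $\EE_\nu(T-T_t)=O(e^{-\gamma_0t})$. The same holds after conditioning on $\eta_1(0)=1$.

With $\kappa_+=\max(\re\kappa,0)$ and $a>1$, H\"older's inequality gives
\be
\EE\big|e^{\kappa T}-e^{\kappa T_t}\big|\leq2\big(\EE e^{a\kappa_+T}\big)^{1/a}\big(|\kappa|\,\EE(T-T_t)\big)^{1-1/a}.
\ee
Taking $a$ close to $1$, we see that both limits in Eq.~\eqref{eq:limits} are reached exponentially fast, uniformly on compact subsets of their half-planes.

The invariance of $F$ under $(\nu,\kappa)\to(1-\nu,v-\kappa)$ implies $e^{v\nu t}Z(\nu,\kappa;t)=e^{(v-\kappa)t}Z(1-\nu,v-\kappa;t)$. This map sends $\xi$ to $1/\xi$ and exchanges the two sides of the line $\re\kappa=v\nu$. Consequently,
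\be
e^{\kappa t}Z=\frac1{(\xi;\tau)_\infty}+O(e^{-\gamma t})\quad(\re\kappa<v\nu),\qquad
e^{v\nu t}Z=\frac1{(1/\xi;\tau)_\infty}+O(e^{-\gamma t})\quad(\re\kappa>v\nu).
\label{eq:sides}
\ee
Setting $\re\kappa=v/2$ and substituting into Eq.~\eqref{eq:CZ} proves Eq.~\eqref{eq:late}.

\subsection{Half filling}

It remains to treat the line $\re\kappa=v\nu$. In the product measure $\EE_\nu[M_jf]=v\,\EE_\nu[(\eta_j-\eta_{j+1})f]$. On $N$ sites the sum over $j$ telescopes to $v\,\EE_\nu[(\eta_1-\eta_N)f]$. We apply this to $f(\eta)=\EE_\eta e^{\kappa T_t}$, which satisfies $\partial_tf=[\mathcal M+\kappa(1-\eta_1)]f$. By Eq.~\eqref{eq:cone}, $\eta_N$ can be replaced by $\nu$ as $N\to\infty$. This yields
\be
\dot Y=\epsilon Y+\nu(v-\kappa)Y_1,\qquad \epsilon=\kappa-v\nu,\qquad Y(0)=1.
\label{eq:ode}
\ee

Choose a disc centered on the line $\re\epsilon=0$, small enough that for some $\gamma>0$ we have $|\re\epsilon|\leq\gamma$ and $Y_1(t)-Y_1(\infty)=O(e^{-2\gamma t})$ uniformly on it. Integrating Eq.~\eqref{eq:ode} and using $\nu(v-\kappa)(1-\xi)=-\epsilon$, we find uniformly on the disc
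\be
Y(t)=\frac{1-e^{\epsilon t}}{(\xi;\tau)_\infty}+A(\kappa)\,e^{\epsilon t}+O(e^{-2\gamma t}),\qquad
A(\kappa)=1+\nu(v-\kappa)\int_0^\infty e^{-\epsilon r}\big[Y_1(r)-Y_1(\infty)\big]dr.
\label{eq:uniform}
\ee
The function $A$ is analytic on the disc. On the half with $\re\epsilon>0$, comparison with Eq.~\eqref{eq:sides} gives
\be
A(\kappa)=\frac1{(\xi;\tau)_\infty}+\frac1{(1/\xi;\tau)_\infty},
\ee
and by analyticity this holds on the whole disc, the singularity at $\xi=1$ being removable.

Now let $\nu=1/2$ and $\kappa=v/2-4iJ'$, so that $1/\xi=\bar\xi$ and $C(t)=e^{(2ih-p)t}\,e^{4iJ't}\,Y(t)^2$. For $J'\neq0$, Eq.~\eqref{eq:uniform} gives Eq.~\eqref{eq:half1}. For $J'=0$ we let $\epsilon\to0$ in Eq.~\eqref{eq:uniform}. The first term tends to $vt/[4(\tau;\tau)_\infty]$, and $A$ tends to $[1-2\sum_{k\geq1}\tau^k/(1-\tau^k)]/(\tau;\tau)_\infty$. This proves Eq.~\eqref{eq:half2}.

\begin{thebibliography}{99}
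\bibitem{GKSL} V. Gorini, A. Kossakowski, and E. C. G. Sudarshan, J. Math. Phys. \textbf{17}, 821 (1976); G. Lindblad, Commun. Math. Phys. \textbf{48}, 119 (1976).
\bibitem{Prosen} T. Prosen, New J. Phys. \textbf{10}, 043026 (2008).
\bibitem{MEP} M. V. Medvedyeva, F. H. L. Essler, and T. Prosen, Phys. Rev. Lett. \textbf{117}, 137202 (2016).
\bibitem{ZE} A. A. Ziolkowska and F. H. L. Essler, SciPost Phys. \textbf{8}, 044 (2020).
\bibitem{dLPP} M. de Leeuw, C. Paletta, and B. Pozsgay, Phys. Rev. Lett. \textbf{126}, 240403 (2021).
\bibitem{IFS} T. Ishiyama, K. Fujimoto, and T. Sasamoto, arXiv:2501.07095.
\bibitem{JKB} T. Jin, A. Krajenbrink, and D. Bernard, Phys. Rev. Lett. \textbf{125}, 040603 (2020).
\bibitem{EP} F. H. L. Essler and L. Piroli, Phys. Rev. E \textbf{102}, 062210 (2020), arXiv:2009.11745.
\bibitem{RE} J. Robertson and F. H. L. Essler, arXiv:2105.08828.
\bibitem{Liu} Y. Liu, D. Li, K. Lu, M. Xu, and L. Pan, arXiv:2611.06369.
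\bibitem{TW} C. A. Tracy and H. Widom, arXiv:1205.4054.
\bibitem{BC} G. Barraquand and I. Corwin, arXiv:2212.07349.
\bibitem{GGGMW} A. Garbali, C. Gazi, J. de Gier, W. Mead, and M. Wheeler, arXiv:2611.12258.
\bibitem{Kuperberg} G. Kuperberg, Ann. Math. \textbf{156}, 835 (2002).
\bibitem{BFK} R. E. Behrend, I. Fischer, and C. Koutschan, \emph{Diagonally symmetric alternating sign matrices} (2023).
\bibitem{GGMW} A. Garbali, J. de Gier, W. Mead, and M. Wheeler, arXiv:2312.14348.
\bibitem{BBCW} G. Barraquand, A. Borodin, I. Corwin, and M. Wheeler, arXiv:1704.04309.
\bibitem{He} J. He, arXiv:2303.16335.
\bibitem{Liggett} T. M. Liggett, \emph{Interacting Particle Systems} (Springer, 1985).
\bibitem{MS} T. Mori and T. Shirai, Phys. Rev. Lett. \textbf{125}, 230604 (2020).
\bibitem{Haga} T. Haga, M. Nakagawa, R. Hamazaki, and M. Ueda, Phys. Rev. Lett. \textbf{127}, 070402 (2021).
\bibitem{Sklyanin} E. K. Sklyanin, J. Phys. A \textbf{21}, 2375 (1988).
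\bibitem{Aggarwal} A. Aggarwal, Duke Math. J. \textbf{167}, 269 (2018).
\bibitem{VZP} M. Vanicat, L. Zadnik, and T. Prosen, Phys. Rev. Lett. \textbf{121}, 030606 (2018).
\bibitem{Stembridge} J. R. Stembridge, Adv. Math. \textbf{83}, 96 (1990).
\bibitem{Rains} E. M. Rains, arXiv:math/0006097.
\bibitem{Schutz} G. M. Sch\"utz, J. Stat. Phys. \textbf{86}, 1265 (1997).
\end{thebibliography}

\end{document}
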